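\documentclass[showpacs,preprint]{revtex4}

\usepackage{amsmath}

\begin{document}

\title{General static perfect fluid spheres and exact causal stars in Einstein--Gauss--Bonnet and Lovelock gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The field equations for a static spherically symmetric perfect fluid are solved in general, by quadratures, in Einstein--Gauss--Bonnet gravity and in every Lovelock theory in any dimension. The pressure is treated as a function of the mean density. The condition of pressure isotropy, usually met as an Abel equation, then becomes linear. For nonnegative couplings, regular stars with decreasing mean density are in one to one correspondence with increasing functions. The known singular models of constant potential are deformed, in closed form, into stars with a regular centre. A family in elementary functions, extending the Tolman IV solution, is found for all nonnegative couplings. We prove that it contains a regular barotropic star for every mass and every radius outside the photon sphere. This star matches the vacuum exterior, has a subluminal speed of sound, and obeys the weak, strong and dominant energy conditions. In five dimensions its equation of state is given explicitly, and its surface redshift can be arbitrarily large.
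\end{abstract}

\maketitle

\section{Introduction}

General relativity has a natural extension to higher dimensions in the theories of Lovelock \cite{lovelock}, whose Lagrangians are polynomial in the curvature and whose field equations remain of second order. The quadratic member is Einstein--Gauss--Bonnet (EGB) gravity. The static vacuum metrics follow from an algebraic equation \cite{bd,wheeler}, and the uniform density interior has the Schwarzschild form \cite{dmk}. Interiors of variable density are much harder to find. If the spatial potential is prescribed, pressure isotropy is a second order linear equation with no general quadrature. If the temporal potential is prescribed, it is already in EGB gravity an Abel equation of the second kind.

Exact models have therefore been found case by case. Maharaj, Chilambwe and Hansraj \cite{mch} took the spatial potential to be constant in five dimensions and obtained barotropic distributions in terms of hypergeometric series. Their density diverges as $r^{-2}$ at the centre, and the physical conditions were examined graphically. Other potentials were treated in \cite{hcm,chm}. A method for passing from a seed metric to a new one, subject to integrability conditions, was given in \cite{mhs}. Further integrable cases arise from the canonical form of the Abel equation \cite{nmb} and from the Chini invariant \cite{imb}. Recently Bueno et al \cite{bueno} and Hansraj \cite{hansraj} wrote the stellar equations of arbitrary order in terms of a single polynomial, and solved them for uniform density.

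Much more is known in Einstein gravity. There all static perfect fluid spheres can be generated from one free function, as shown by Berger et al \cite{bhs}, Fodor \cite{fodor}, Rahman and Visser \cite{rv}, Lake \cite{lake} and Martin and Visser \cite{mv}. Boonserm et al \cite{bvw} derived transformations between solutions. The algorithms of \cite{lake,mv} rest on the linearity of the isotropy condition in the spatial potential, and this is what the higher curvature terms destroy. To our knowledge no general solution has been given for EGB gravity, or for Lovelock gravity with arbitrary couplings.

In this paper we obtain that solution. We use the curvature of the orbit spheres, which measures the mean density, as the independent variable, and we take the pressure as the free function. The square of the radius then obeys a linear first order equation in every Lovelock theory. This has three consequences. Firstly, regular stars with decreasing mean density are classified by increasing functions, with no further inequality to be checked. Secondly, the singular models of \cite{mch} generate a three parameter family of regular stars in closed form. Thirdly, there is an elementary family of stars whose causality and energy conditions can be proved, for every mass and every radius outside the photon sphere.

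Section II fixes the theory and Section III gives the field equations. The general solution, the classification of regular stars and the deformation of the constant potential models are derived in Section IV. The elementary family is constructed in Section V, and its physical properties are established in Section VI. Section VII contains our conclusions.

\section{Einstein--Gauss--Bonnet and Lovelock Gravity}

We work in $d=n+2\geq4$ dimensions with the action
\begin{equation}
S_{\rm tot}=\frac12\int\sqrt{-\det g_{ab}}\;\sum_{j=1}^{N}\hat\alpha_j L_j\,d^dx+S_{\rm matter},\qquad 2N\leq n+1 .
\end{equation}
Here $L_j$ is the Lovelock density of order $j$, so that $L_1$ is the Ricci scalar and $L_2$ is the Gauss--Bonnet term. A cosmological constant only shifts the density and the pressure by opposite constants, and is omitted. In spherical symmetry the couplings enter through the polynomials
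\begin{equation}
W(\psi)=\sum_{j=1}^N\alpha_j\psi^j,\qquad V(\psi)=(n+1)W-2\psi W'=\sum_{j=1}^N(n+1-2j)\alpha_j\psi^j, \label{WV}
\end{equation}
where $\alpha_j=\hat\alpha_j\,(n-1)!/(n+1-2j)!$. A prime always denotes $d/d\psi$. For 5--dimensional EGB gravity, with $\hat\alpha_1=1$ and $\hat\alpha_2=\alpha$, we have
\begin{equation}
n=3,\qquad W=\psi+2\alpha\psi^2,\qquad V=2\psi. \label{egb}
\end{equation}

We assume that $V$ is not identically zero. This excludes only pure Lovelock gravity in the critical dimension $d=2N+1$. The couplings may have either sign in Section IV A. From Section IV B onwards we take
\begin{equation}
\alpha_j\geq0\quad\mbox{for all } j, \label{pos}
\end{equation}
so that $W$, $W'$, $V$ and $V'$ are positive for $\psi>0$.

\section{Field Equations}

In the variables of Durgapal and Bannerji \cite{db} the line element is
\begin{equation}
ds^2=-y^2(x)\,dt^2+\frac{dr^2}{Z(x)}+r^2d\Omega_n^2,\qquad x=r^2,
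\end{equation}
with $y>0$ and $Z>0$. A dot denotes $d/dx$. The source is a comoving perfect fluid with energy density $\rho$ and pressure $p$. We define
\begin{equation}
\psi=\frac{1-Z}{x},\qquad g=\frac{2Z\dot y}{y},\qquad \eta=\frac{gx}{Z}=\frac{r}{y}\frac{dy}{dr}. \label{defs}
\end{equation}
The temporal and radial field equations \cite{bueno,hansraj} and the conservation law are
\begin{eqnarray}
\rho&=&\frac n2\left[(n+1)W+2xW'\dot\psi\right], \label{rho}\\
p&=&\frac n2\left[2gW'-V\right], \label{p}\\
\dot p&=&-(\rho+p)\frac{g}{2Z}. \label{tov}
\end{eqnarray}
The angular equations follow from these by the Bianchi identity. For the case (\ref{egb}), equations (\ref{rho}) and (\ref{p}) are the density and pressure used in \cite{mch}.

Eliminating $\rho$ and $p$ gives the condition of pressure isotropy in the form found in \cite{bueno},
\begin{equation}
4\sqrt Z\,\frac{d}{dx}\left(\sqrt Z\,W'\dot y\right)=V'\dot\psi\,y. \label{iso}
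\end{equation}
For given $y$ and $N=2$ this is the Abel equation for $Z$. The nonlinearity increases with $N$.

Equation (\ref{rho}) can be written as $2r^n\rho=n\,d(r^{n+1}W)/dr$. When the centre is regular, the mean density within the radius $r$ is therefore
\begin{equation}
\bar\rho=\tfrac12n(n+1)W(\psi).
\end{equation}
Thus prescribing $p$ as a function of $\psi$ amounts to prescribing it as a function of $\bar\rho$.

\section{New Exact Interior Solutions}

\subsection{The general case}

Consider an interval on which $\dot\psi\neq0$ and $W'\neq0$, and write $p=P(\psi)$. By (\ref{p}) the quantity $g$ is then a known function of $\psi$. We set
\begin{equation}
g=\frac{V+2P/n}{2W'},\qquad q=\frac{2P'}{nW'},\qquad \Pi=W'(g+\psi). \label{gq}
\end{equation}
Note that $q=(n+1)\,dp/d\bar\rho$ when the centre is regular. Differentiating the first of these relations gives
\begin{equation}
2g'+2(g+\psi)\frac{W''}{W'}=q+n-1,\qquad\mbox{that is,}\qquad \frac{\Pi'}{\Pi}=\frac{q+n+1}{2(g+\psi)}. \label{id}
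\end{equation}

The sum of (\ref{rho}) and (\ref{p}) is
\begin{equation}
\rho+p=nW'(g+\psi+x\dot\psi). \label{sum}
\end{equation}
Since $\dot p=\frac n2qW'\dot\psi$, the conservation law (\ref{tov}) becomes
\begin{equation}
(qZ+gx)\,\dot\psi=-g(g+\psi). \label{pre}
\end{equation}
We now regard $x$ as a function of $\psi$ and substitute $Z=1-\psi x$. The result is
\begin{equation}
g(g+\psi)\,x'+(g-q\psi)\,x+q=0. \label{lin}
\end{equation}
This is our master equation. Its coefficients depend on $\psi$ alone, so it is linear for every Lovelock polynomial. For $\psi\neq0$ it is equivalent to
\begin{equation}
g(g+\psi)\,Z'=q\psi Z-g^2x. \label{Zeq}
\end{equation}

Suppose that $g(g+\psi)\neq0$ and define
\begin{equation}
S=\exp\int\frac qg\,d\psi,\qquad T=\exp\int\frac{q+1}{g+\psi}\,d\psi. \label{ST}
\end{equation}
The ratio $S/T$ solves the homogeneous part of (\ref{lin}). The temporal potential needs no further integration. Indeed, (\ref{defs}), (\ref{pre}) and (\ref{Zeq}) give
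\[
\left(\ln\frac{Z}{y^2}\right)'=\frac{q\psi Z-g^2x}{Zg(g+\psi)}+\frac{qZ+gx}{Z(g+\psi)}=\frac qg .
\]
The density follows from (\ref{sum}) and (\ref{pre}). The complete solution is
\begin{subequations}\label{gen}
\begin{eqnarray}
r^2=x&=&\frac ST\left[C-\int\frac{qT}{g(g+\psi)S}\,d\psi\right], \label{genx}\\
Z&=&1-\psi x,\qquad y^2=\frac{BZ}{S}, \label{geny}\\
p&=&P,\qquad \rho+p=\frac{n\Pi q}{q+\eta}, \label{genrho}
\end{eqnarray}
\end{subequations}
where $B>0$ and $C$ are constants. Every step is reversible. Hence any function $P$ with $W'g(g+\psi)\neq0$ yields a solution wherever $x>0$, $Z>0$ and $x'\neq0$. Wherever $\rho'\neq0$, equation (\ref{genrho}) is a barotropic equation of state in parametric form.

It remains to examine the excluded cases on an interval where $\dot\psi\neq0$. The polynomial $W'$ has only isolated zeros. If $g$ vanished on a subinterval, then (\ref{p}) and (\ref{tov}) would make $V$ constant, contrary to assumption. If $g+\psi$ vanished on a subinterval, then (\ref{id}) would give $q=-(n+1)$ and (\ref{pre}) would give $Z=-1/n$, which is impossible. We have shown the following.

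\emph{On a dense open set of radii, every static spherically symmetric perfect fluid solution is locally either a uniform density solution with constant $\psi$, or is given by (\ref{gen}).}

The derivation of (\ref{gen}) does not use the polynomial form of $W$. It therefore applies also to the quasi-topological theories of \cite{bueno}, which have the same spherical equations.

A different choice of free function removes the integral in (\ref{genx}). For $\psi\neq0$ put $\sigma=1+\psi/g$ and $\kappa=V'/W'$. Then (\ref{id}) and (\ref{Zeq}) read
\[
q(\sigma-1)^2=(n+1-\kappa\sigma)(\sigma-1)-2\psi\sigma',\qquad \psi\sigma Z'=q(\sigma-1)^2Z+Z-1 .
\]
With $s=\sqrt Z$ and $h=\sigma s$ these combine into
\begin{equation}
ns^2+\left[2\psi h'-(n+1+\kappa)h\right]s+1+\kappa h^2=0. \label{quad}
\end{equation}
If $h(\psi)\neq0$ is prescribed, this is a quadratic equation for $s$. A smooth positive root $s\neq h$ gives $x=(1-s^2)/\psi$ and $g=\psi s/(h-s)$. Thus $r$, $Z$, $p$ and $\rho$ are algebraic in $h$ and its derivatives, and only $y$ needs a quadrature. This is the Lovelock counterpart of Fodor's result \cite{fodor} for Einstein gravity.

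\subsection{The case of a regular centre}

We now assume (\ref{pos}). By a \emph{regular star} we mean a solution on $0\leq x\leq R^2$ with these properties:
\begin{enumerate}
\item[(i)] $\psi$ and $p$ are continuously differentiable in $x$, and $y$ and $Z$ are positive;
\item[(ii)] $\psi>0$ and $\dot\psi<0$, so that the mean density decreases outwards;
\item[(iii)] $p>0$ and $\rho+p>0$ for $x<R^2$, and $p=0$ at $x=R^2$.
\end{enumerate}
Subscripts $c$ and $R$ denote values at the centre and at the surface. In such a star $g>0$ by (\ref{p}), and so $\dot p<0$ in the interior by (\ref{tov}). The star therefore determines a function $P\in C^1[\psi_R,\psi_c]$ with
\begin{equation}
0<\psi_R<\psi_c,\qquad P(\psi_R)=0,\qquad P'>0\ \mbox{ for }\psi>\psi_R. \label{adm}
\end{equation}

Conversely, let $P$ be any such function. Then $g>0$ on $[\psi_R,\psi_c]$, and $q>0$ for $\psi>\psi_R$. The only solution of (\ref{lin}) that vanishes at $\psi_c$ is
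\begin{equation}
x=\frac ST\int_\psi^{\psi_c}\frac{qT}{g(g+\psi)S}\,d\psi, \label{reg}
\end{equation}
and it is positive for $\psi<\psi_c$.

No horizon can form. We have $Z(\psi_c)=1$, so at the largest zero of $Z$, if there were one, we would have $Z'\geq0$. But (\ref{Zeq}) gives $Z'=-gx/(g+\psi)<0$ there. Hence $Z>0$ throughout. It follows that
\[
x'=-\frac{qZ+gx}{g(g+\psi)}<0
\]
on the closed interval, so $\psi$ is a $C^1$ function of $x$ with $\dot\psi<0$. Finally (\ref{geny}) and (\ref{genrho}) give $y>0$, and $\rho+p>0$ in the interior. This establishes the classification.

\emph{Up to a rescaling of $t$, regular stars are in one to one correspondence with the functions $P$ that satisfy (\ref{adm}).}

If $P$ is smooth, then $\psi$ and $y$ are smooth functions of $r^2$, and the metric is smooth at the centre. Positivity of $\rho$ and causality are additional requirements, which we take up in Section VI.

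\subsection{The case of a constant potential seed}

Because (\ref{lin}) is linear, any solution $(Z_0,y_0)$, expressed in terms of $\psi$, generates the family
\begin{equation}
Z=Z_0+C\,\frac{\psi S}{T},\qquad y^2=B\,\frac{y_0^2}{Z_0}\,Z,\qquad r^2=\frac{1-Z}{\psi}, \label{trans}
\end{equation}
with the same function $P$. The transformations of \cite{bvw} hold one potential fixed as a function of $r$. Here both potentials change, and it is $p(\psi)$ that is held fixed.

We apply (\ref{trans}) to the seed $Z_0=a$, with $0<a<1$. Put $E=(1-a)/(2a)$. The seed has $x=(1-a)/\psi$, and we write its temporal potential as $y_0=Y(\psi)$. Equations (\ref{defs}) and (\ref{Zeq}) give
\begin{equation}
g=-\frac{\psi^2Y'}{EY},\qquad q=\frac{2Eg^2}{\psi^2}. \label{seed}
\end{equation}
Using (\ref{id}), (\ref{ST}) and $1+2E=1/a$, we find
\[
\left(\ln\frac{\psi S}{T}\right)'=\frac{g}{a\psi(g+\psi)},\qquad
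\left(\ln\frac{\psi^{n+1}}{Y^2\Pi^2}\right)'=\frac{(na+1)\,g}{a\psi(g+\psi)} .
\]
The two expressions are proportional, so no new integral is needed. The member of (\ref{trans}) with $Z(\psi_c)=1$ is
\begin{equation}
Z=a+(1-a)\left[\frac{U(\psi)}{U(\psi_c)}\right]^{2/(na+1)},\qquad U=\frac{\psi^{(n+1)/2}}{Y\Pi},\qquad y^2=BY^2Z. \label{desing}
\end{equation}

In 5--dimensional EGB gravity the seed is the solution of \cite{mch}. Its potential obeys the hypergeometric equation
\begin{equation}
x\left[x+4\alpha(1-a)\right]\ddot y_0-4\alpha(1-a)\dot y_0+Ey_0=0, \label{hyp}
\end{equation}
and the function $U$ becomes
\[
U=\frac{\psi}{(1+4\alpha\psi)\,(Y-\psi Y'/E)} .
\]
Choose any $\psi_R>0$, and fix the solution of (\ref{hyp}) by $Y(\psi_R)=1$ and $g(\psi_R)=\psi_R/(1+4\alpha\psi_R)$. Then $P(\psi_R)=0$. By (\ref{seed}) we have $P'>0$ while $g>0$, and by (\ref{gq}) we have $g>0$ while $P\geq0$. So (\ref{adm}) holds for every $\psi_c>\psi_R$ that precedes the first zero of $Y$. \emph{The singular models of \cite{mch} therefore generate, through (\ref{desing}), a family of regular stars with the three parameters $a$, $\psi_R$ and $\psi_c$.}

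\section{Elementary Functions}

The Frobenius series of (\ref{hyp}) that begins with $x^2$ terminates only if $E=-j(j+1)$ for a positive integer $j$. Then $a=1/(1+2E)$ is negative, so these polynomials do not describe a static interior. To find elementary stars we make the different choice
\begin{equation}
S=\psi-k,\qquad\mbox{that is,}\qquad q=\frac{g}{\psi-k}, \label{choice}
\end{equation}
where $k>0$ is a constant and $\psi>k$. The master equation (\ref{lin}) now has the particular solution $x=1/k$.

By (\ref{gq}) the function $Q=W'g$ obeys $2Q'=V'+Q/(\psi-k)$. We take the polynomial solution
\begin{equation}
Q=(\psi-k)\int_0^1V'\!\left(k+(\psi-k)\tau^2\right)d\tau. \label{Q}
\end{equation}
It is verified at once from the equivalent form $Q=u\int_0^uV'(k+v^2)\,dv$, with $u=\sqrt{\psi-k}$. Then
\begin{equation}
P=\frac n2(2Q-V),\qquad \Pi=Q+\psi W' \label{PPi}
\end{equation}
are polynomials as well. From (\ref{id}) and (\ref{ST}) we obtain
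\begin{equation}
T=\Pi^2\exp\left(-n\int\frac{W'}{\Pi}\,d\psi\right). \label{T}
\end{equation}
The integrand is rational, so $T$ is elementary.

The solution of (\ref{lin}) that vanishes at $\psi_c$ is $1/k$ plus a multiple of $S/T$. With
\[
\Theta(\psi)=\frac{T(\psi_c)}{(\psi_c-k)\,T(\psi)},
\]
and after absorbing a constant into $B$, the solution (\ref{gen}) becomes
\begin{subequations}\label{elem}
\begin{eqnarray}
r^2&=&\frac{1-(\psi-k)\Theta}{k},\qquad Z=\frac{(\psi-k)(\psi\Theta-1)}{k},\qquad y^2=B(\psi\Theta-1),\\
p&=&\frac n2(2Q-V),\qquad \rho+p=\frac{n\Pi}{k}\left(\psi-\frac1\Theta\right).
\end{eqnarray}
\end{subequations}
This is elementary for all $n$, all $N$ and all couplings (\ref{pos}).

In Einstein gravity $T=\Pi=n\psi-(n-1)k$, and (\ref{elem}) makes $y^2$ linear in $r^2$. For $n=2$ we regain solution IV of Tolman \cite{tolman}. The family (\ref{elem}) is thus an extension of that solution to Lovelock gravity, although $y^2$ is in general no longer linear in $r^2$.

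In 5--dimensional EGB gravity with $\alpha>0$ we have $Q=2(\psi-k)$ and
\begin{equation}
p=3(\psi-2k),\qquad \Pi=4\alpha\psi^2+3\psi-2k,\qquad \frac{T'}{T}=\frac{3+4\alpha\psi}{\Pi}.
\end{equation}
Partial fractions give
\begin{equation}
T=(\psi-\psi_+)^{\frac{\delta+1}{2\delta}}(\psi-\psi_-)^{\frac{\delta-1}{2\delta}},\qquad
\psi_\pm=\frac{3(-1\pm\delta)}{8\alpha},\qquad \delta=\sqrt{1+\frac{32\alpha k}{9}}. \label{T5}
\end{equation}
Both roots $\psi_\pm$ lie below $k$. As the pressure is linear in $\psi$, the equation of state is explicit:
\begin{equation}
\rho=-p+\frac3k\left(4\alpha\psi^2+3\psi-2k\right)\left[\psi-(\psi_c-k)\frac{T(\psi)}{T(\psi_c)}\right],\qquad \psi=2k+\frac p3. \label{eos}
\end{equation}

\section{Physical Properties}

A stellar model should be regular, join a vacuum exterior, propagate sound more slowly than light, and obey the energy conditions. We treat the matching and the speed of sound for a general regular star, and then turn to the family (\ref{elem}).

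The exterior metric \cite{bd,wheeler} has
\begin{equation}
y^2=Z=F(r)=1-r^2\psi,\qquad W(\psi)=\frac{M}{r^{n+1}},\qquad \psi>0,
\end{equation}
where $M>0$ is the mass parameter. For a regular star we put $M=R^{n+1}W(\psi_R)$ and choose $B$ so that $y^2=Z$ at $r=R$. Both potentials are then continuous. Since $p(R)=0$, equation (\ref{p}) gives $g_R=V(\psi_R)/(2W'(\psi_R))$ on both sides, so $dy/dr$ is continuous too. The induced metric and the extrinsic curvature therefore have no jump, and the junction conditions \cite{davis,gw} hold without a surface layer.

The surface value of $\eta$ is fixed by the exterior:
\begin{equation}
\eta_R=\frac{g_RR^2}{1-\psi_RR^2}. \label{etaR}
\end{equation}
Circular null geodesics lie where $\eta=1$. The conditions $F(R)>0$ and $\eta_R<1$ together are equivalent to $R^2(g_R+\psi_R)<1$, that is, to
\begin{equation}
(n+1)M<2R^{n-1}W'(\psi_R). \label{photon}
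\end{equation}
This holds for large $R$, because $W\leq\psi W'$ and $r^2\psi\to0$ at infinity. By continuity it holds for every $R$ beyond the outermost photon sphere, and for every $R$ if there is no photon sphere.

For the speed of sound, let $P$ be twice differentiable with $q>0$. From (\ref{defs}) we have
\begin{equation}
x=\frac{\eta}{g+\psi\eta},\qquad Z=\frac{g}{g+\psi\eta}. \label{xeta}
\end{equation}
Using $(x/Z)'=(x'+x^2)/Z^2$, the master equation (\ref{lin}) takes the equivalent form
\[
\eta'=\eta\,\frac{g'-q}{g}-\frac{(q+\eta)(1-\eta)}{g+\psi}.
\]
Logarithmic differentiation of $S'=Sq/g$ gives $(g'-q)/g=q'/q-S''/S'$. Hence
\begin{equation}
\eta'=\eta\left(\frac{q'}{q}-\frac{S''}{S'}\right)-\frac{(q+\eta)(1-\eta)}{g+\psi}. \label{eta}
\end{equation}
Now $\rho+p=n\Pi/(1+\eta/q)$ by (\ref{genrho}). Equations (\ref{id}) and (\ref{eta}) then yield
\[
\frac{(\rho+p)'}{\rho+p}=\frac{q+n+3-2\eta}{2(g+\psi)}+\frac{\eta}{q+\eta}\frac{S''}{S'},\qquad
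\frac{P'}{\rho+p}=\frac{q+\eta}{2(g+\psi)} .
\]
Dividing the first relation by the second, we obtain
\begin{equation}
\frac{d\rho}{dp}=\frac{n+3-3\eta}{q+\eta}+\frac{2\eta(g+\psi)}{(q+\eta)^2}\frac{S''}{S'}. \label{sound}
\end{equation}

At the centre this gives $dp/d\rho=q/(n+3)$. For the 5--dimensional stars (\ref{desing}) we have $q_R\leq2E$, which is less than $6$ if $a>1/7$. By continuity these stars are then causal when $\psi_c$ is close enough to $\psi_R$.

Equation (\ref{sound}) also gives a criterion with no smallness assumption. Suppose that a regular star satisfies
\begin{equation}
q>0,\qquad q'\leq0,\qquad S''\geq0,\qquad \eta_R<1,\qquad q_R+4\eta_R<n+3. \label{crit}
\end{equation}
By (\ref{eta}) we have $\eta'<0$ whenever $0\leq\eta<1$. Thus $\eta$ falls from $\eta_R$ to $0$ as $\psi$ increases from $\psi_R$ to $\psi_c$. Consequently $q+4\eta<n+3$ everywhere, and (\ref{sound}) gives $d\rho/dp>1$. The surface density is positive by (\ref{genrho}), and $\rho-p$ increases inwards. Hence (\ref{crit}) implies
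\begin{equation}
0<\frac{dp}{d\rho}<1,\qquad \rho>p\geq0 \label{good}
\end{equation}
throughout the star. The fluid is then barotropic and causal, $\rho$ and $p$ decrease outwards, and the weak, strong and dominant energy conditions hold.

We now show that the family (\ref{elem}) satisfies (\ref{crit}) and attains every pair $(M,R)$ allowed by (\ref{photon}). Let such a pair be given. It fixes $\psi_R>0$ and $\eta_R\in(0,1)$. We have to determine $k$ and $\psi_c$.

The constant $k$ is chosen so that the pressure vanishes at $\psi_R$. Regard $2Q-V$ at $\psi=\psi_R$ as a function of $k$. At $k=\psi_R$ it equals $-V(\psi_R)<0$. At $k=0$ equations (\ref{WV}) and (\ref{Q}) give
\[
2Q-V=\sum_j\frac{(n+1-2j)\,\alpha_j\psi_R^j}{2j-1}>0 .
\]
So there is a value $k\in(0,\psi_R)$ with $P(\psi_R)=0$. For this value $P'=nQ/(2(\psi-k))>0$ for all $\psi\geq\psi_R$.

Next we bound $q$. By (\ref{choice}) and (\ref{Q}) it is a weighted mean,
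\begin{equation}
q=\sum_jw_jm_j,\qquad w_j=\frac{j\alpha_j\psi^{j-1}}{W'},\qquad
m_j=(n+1-2j)\int_0^1\left[\tau^2+(1-\tau^2)\frac k\psi\right]^{j-1}d\tau,
\end{equation}
with $w_j\geq0$ and $\sum_jw_j=1$. The square bracket lies in $(0,1]$ and does not increase with $\psi$. Therefore $m_j'\leq0$ and
\[
n-1=m_1\geq m_2\geq\dots\geq m_N\geq0 .
\]
Since $\psi w_j'=\left(j-\sum_i iw_i\right)w_j$, we find
\begin{equation}
\psi q'=\frac12\sum_{i,j}w_iw_j(i-j)(m_i-m_j)+\psi\sum_jw_jm_j'\leq0,\qquad 0<q\leq n-1. \label{qb}
\end{equation}

To locate the centre we solve (\ref{eta}), with $S''=0$, for increasing $\psi$ from the initial value $\eta_R$. As long as $\eta\geq0$, equations (\ref{eta}) and (\ref{qb}) show that $\eta$ decreases. Also $g+\psi=q(\psi-k)+\psi\leq n\psi$. Hence
\[
\left(\frac\eta q\right)'=-\left(1+\frac\eta q\right)\frac{1-\eta}{g+\psi}\leq-\frac{1-\eta_R}{n\psi}.
\]
The integral of the right side diverges, so $\eta$ reaches zero at a finite value $\psi_c$. The function $x$ defined by (\ref{xeta}) solves (\ref{lin}) and vanishes at $\psi_c$. It is therefore the solution (\ref{elem}). By (\ref{etaR}) it takes the value $R^2$ at $\psi_R$.

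The function $P$ satisfies (\ref{adm}), so by Section IV B we have a regular star. All of (\ref{crit}) holds, because $S''=0$, $q_R\leq n-1$ and $\eta_R<1$. We have proved the following result.

\emph{Consider any Lovelock theory with nonnegative couplings and $V\not\equiv0$, in any dimension $d\geq4$. For every mass $M>0$ and every radius $R$ obeying (\ref{photon}), in particular for every radius outside the photon spheres, the elementary family (\ref{elem}) contains a regular barotropic star. It matches the vacuum exterior of mass $M$ at $r=R$, and it satisfies $0<dp/d\rho<1$ and $\rho>p\geq0$ everywhere.}

Its speed of sound is given by
\begin{equation}
\frac{dp}{d\rho}=\frac{q+\eta}{n+3-3\eta}.
\end{equation}
The range (\ref{photon}) cannot be enlarged for this family in all theories at once. In Einstein gravity $q$ is constant, so $\eta=1$ solves (\ref{eta}), and a solution with $\eta=0$ at the centre cannot reach it.

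In 5--dimensional EGB gravity the exterior is the Boulware--Deser metric, with
\[
F(r)=1+\frac{r^2}{4\alpha}\left(1-\sqrt{1+\frac{8\alpha M}{r^4}}\right).
\]
Here $k=\psi_R/2$ and $q=2/(1+4\alpha\psi)$. Since $W'(\psi_R)^2=1+8\alpha M/R^4$, condition (\ref{photon}) reduces to
\begin{equation}
R^4>4M(M-2\alpha).
\end{equation}
For $M\leq2\alpha$ there is thus a causal star of every radius. For $M=2\alpha$ we have $F(R)\to0$ as $R\to0$. Causality and the energy conditions therefore place no upper bound on the surface redshift $F(R)^{-1/2}-1$ in this theory when $\alpha>0$. In this limit $\alpha\psi$ is large and the Gauss--Bonnet term dominates.

\section{Conclusion}

We have solved the static spherically symmetric perfect fluid equations in EGB and Lovelock gravity in terms of one free function. The Abel equation turns out to be a feature of the radial coordinate: when the pressure is given as a function of the mean density, the problem is linear. For nonnegative couplings the regular stars with decreasing mean density correspond exactly to increasing functions. The constant potential distributions of \cite{mch} serve as seeds for regular stars in closed form. The Tolman IV solution has an elementary extension to all these theories, and it provides a causal barotropic interior for every mass and every radius outside the photon sphere. All the physical conditions for that family were established analytically.

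Two questions remain open. The equation of state in our models is an output, and in the elementary family it depends on $M$ and $R$. An equation of state prescribed in advance leads to a nonlinear second order equation for $P$, which we have not integrated. We have also not studied stability under perturbations. The explicit 5--dimensional model (\ref{T5})--(\ref{eos}) would be a convenient background for such a study, especially in the regime of large redshift.

\end{document}
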